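\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\vH}{\vec H}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\vn}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Flatness, tracefree curvature and round points for Chen's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen's flow is the biharmonic heat flow of immersions. For closed submanifolds of any dimension $n\ge2$ and any codimension we prove that (1) the lifespan is controlled by the distance of the initial data from planes, with no hypothesis on curvature or area, and this flatness is also necessary for the resulting smoothing estimate; (2) every singularity other than a round point concentrates the tracefree curvature in $L^n$; and (3) data whose tracefree curvature is small in $L^n$ shrinks to a round point. The constants depend only on $n$. In particular, (3) yields a differentiable sphere theorem conjectured by Xu and Zhao.
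\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold with $n\ge2$, and let $f_0:M\to\R^N$ be a smooth immersion. Chen's conjecture asserts that immersions with $\Delta^2f=0$ are minimal. The associated evolution
\begin{equation}\tag{CF}\label{CF}
\partial_tf=-\Delta^2f,\qquad f(\cdot,0)=f_0,
\end{equation}
is called \emph{Chen's flow}. It has a unique smooth solution on a maximal interval $[0,T)$.

Bernard, Wheeler and Wheeler \cite{BWW} showed that $T<\infty$. Following the work of Kuwert and Sch\"atzle \cite{KS} on the Willmore flow, they proved a Lifespan Theorem for $n\in\{2,4\}$: we have $T\ge c\rho^4$ if $\int|A|^2$ (for $n=2$) or $\int|A|^4+|\nabla A|^2$ (for $n=4$) is initially small in every ball of radius $\rho$. For $n=2$ they also proved that data with small $\int|A^o|^2$ shrinks to a round point. Fu, Hong and Tian \cite{FHT} later obtained the Lifespan Theorem for hypersurfaces of every dimension, assuming only that $\int|A|^n$ is small in such balls, and noted that their method extends to higher codimension.

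Our first result removes curvature from the hypothesis. For an immersion $f$, let $U(p,r)$ be the component of $f^{-1}(B_r(f(p)))$ containing $p$. In the spirit of Jones \cite{Jones}, put
\[
\beta(\rho)=\sup_{p\in M,\ 0<r\le\rho}\ \inf_P\ \sup_{q\in U(p,r)}\frac{\operatorname{dist}(f(q),P)}{r}\ \le 1,
\]
where $P$ runs over affine $n$-planes. For a flow, $\beta$ refers to the initial data.

\begin{thm}\label{Tlife}
There are positive constants $\varepsilon_1,c_1,C$ depending only on $n$, and $C_k$ depending only on $n$ and $k$, such that every maximal Chen flow has the following properties.
\begin{enumerate}
\item[(a)] If $\beta(\rho)\le\varepsilon_1$, then $T>(c_1\rho)^4$. For $0<t\le(c_1\rho)^4$, $k\ge0$ and $x\in\R^N$ we have
\begin{align}
t^{\frac{k+1}4}\vn{\nabla_{(k)}A}_\infty&\le C_k\,\beta(t^{1/4}/c_1),\label{Esmooth}\\
\int_Me^{-|f-x|/\rho}|A|^n\,d\mu&\le C\int_Me^{-|f-x|/\rho}|A|^n\,d\mu\Big|_{t=0}.\label{Eprop}
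\end{align}
\item[(b)] Conversely, if $T>\rho^4$, then $\beta(\rho)\le C\sup_{0<t\le\rho^4}t^{1/4}\vn{A}_\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
By (b), no weaker hypothesis can make $t^{1/4}\vn A_\infty$ small, up to the values of the constants. To see the gain over curvature hypotheses, fix a small $\varepsilon$ and take the corrugated spheres $y\mapsto(1+\varepsilon k^{-1}\sin ky_1)y$, $y\in S^n$. They satisfy $\beta(r)\le C(\varepsilon+r)$, so $T\ge c$ uniformly in $k$. The $L^n$ criterion gives only $T\ge c(\varepsilon k)^{-4}$ for large $k$.
\end{rmk}

\begin{rmk}
The proof works for every flow with normal velocity $-\Delta^\perp\vH+P_3^0(A)$, where $P^0_3(A)$ is a fixed linear combination of contractions of $\IP AAA$. The constants then also depend on its coefficients. This includes the Willmore and surface diffusion flows. The closest earlier results are those of Koch and Lamm \cite{KL}, who treated these two flows for entire graphs with small Lipschitz constant, and of Hershkovits \cite{H1,H2}, who ran the mean curvature flow from Reifenberg flat sets.
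\end{rmk}

Next we show that the tracefree curvature $A^o$ alone controls $\beta$. Let $R$ be the radius of the smallest closed ball containing $f(M)$, and set
\[
\SC(\rho)=\sup_{x\in\R^N}\int_Me^{-|f-x|^2/\rho^2}|A^o|^n\,d\mu.
\]

\begin{thm}\label{Ttf}
Every closed connected immersion satisfies
\[
\beta(r)\le C(n)\Big(\SC(\rho)^{1/n}+\frac r{\min\{\rho,R\}}\Big)\qquad\text{for all }r,\rho>0.
\]
Hence there is $\varepsilon_2(n)>0$ such that $T>c(n)\min\{\rho,R\}^4$ whenever $f_0$ has $\SC(\rho)\le\varepsilon_2$.
\end{thm}

\begin{rmk}
The Gaussian weight serves to keep the constants independent of $N$. By covering, $\SC(\rho)\le C(N)\sup_x\int_{f^{-1}(B_\rho(x))}|A^o|^nd\mu$. If $\int|A|^n$ is small in all balls of radius $\rho$, then also $R\ge\rho$, by \eqref{Echen} below. Theorem \ref{Ttf} and \eqref{Eprop} therefore recover the Lifespan Theorems of \cite{BWW,FHT}, including the bound on $\int|A|^n$ at later times, in every codimension.
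\end{rmk}

We say that the flow \emph{shrinks to a round point} if, for some $x_0\in\R^N$ and after reparametrisation, $(f-x_0)/(4n^2(T-t))^{1/4}$ converges smoothly as $t\nearrow T$ to a diffeomorphism onto a round unit $n$-sphere centred at the origin.

\begin{thm}\label{Tround}
There is $\varepsilon_3>0$, depending only on $n$, such that Chen's flow shrinks to a round point whenever $f_0$ satisfies $\int_M|A^o|^n\,d\mu\le\varepsilon_3$.
\end{thm}

To our knowledge this was known only for $n=2$, with a threshold depending on $N$ \cite{BWW}. Theorems \ref{Ttf} and \ref{Tround} combine into a single alternative.

\begin{cor}\label{Calt}
There are positive $\varepsilon_4,c,C$ depending only on $n$ with the following property. If Chen's flow does not shrink to a round point, then $\SC(\rho)\le\varepsilon_4$ at time $t$ implies $T-t>c\rho^4$. In particular $\SC\big(C(T-t)^{1/4}\big)>\varepsilon_4$ at every time $t<T$.
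\end{cor}

Shiohama and Xu \cite{SX} proved that small $\vn{A^o}_n$ forces $M$ to be homeomorphic to a sphere. Xu and Zhao conjectured the following differentiable version; see \cite[Conjecture 1.4]{LXZ}.

\begin{cor}\label{Csphere}
A closed connected $n$-dimensional submanifold of a Euclidean space or round sphere, of any codimension, with $\int|A^o|^nd\mu\le\varepsilon_3(n)$ is diffeomorphic to the standard $S^n$.
\end{cor}

\begin{rmk}
The exponent $n$ in Theorem \ref{Tround} cannot be lowered: attaching a tiny handle to a unit sphere costs arbitrarily little in $\vn{A^o}_p$ for $p<n$. Our thresholds come from compactness arguments, and we do not determine their best values. For $n=2$ the Veronese surface forces $\varepsilon_3<8\pi$. We do not know whether every smaller value is admissible.
\end{rmk}

Section 2 fixes notation and writes almost flat solutions as graphs. In Section 3 we compare these with the linear biharmonic heat equation and prove Theorem \ref{Tlife}. Section 4 uses Morse theory to estimate $\vH$ by $A^o$ and proves Theorem \ref{Ttf}. Theorem \ref{Tround} and the corollaries are proved in Section 5.

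\section{Notation and local graphs}

We write $g$, $\mu$ and $A$ for the induced metric, measure and second fundamental form. We set $\vH=g^{ij}A_{ij}$, $A^o=A-\frac1ng\vH$ and $A_\xi=\IP A\xi$. The connection $\nabla$ acts on normal-valued tensors through the normal connection, and $\omega_n$ is the area of $S^n$. Constants $c,C>0$ depend only on $n$ and on any indicated parameters. They never depend on $N$.

Up to reparametrisation, \eqref{CF} is the normal flow
\begin{equation}\tag{NCF}\label{NCF}
\partial_tf=-\BF,\qquad\BF=\Delta^\perp\vH-Q(A)\vH,\qquad Q(A)\xi=A_{ij}\IP{A^{ij}}\xi,
\end{equation}
which we use from now on. Along it (see \cite{BWW,KS})
\begin{equation}\label{Eevo}
\partial_tg=2\IP\BF A,\qquad\partial_td\mu=\IP\vH\BF\,d\mu,\qquad
\partial_t^\perp A_{ij}=-\nabla_{ij}\BF+A_{ik}\IP{A^k_j}\BF.
\end{equation}
If all $\nabla_{(k)}A$ stay bounded up to a finite time, the flow extends smoothly past that time; see the proof of the Lifespan Theorem in \cite{KS}. The Codazzi equations give
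\begin{equation}\label{Ecod}
\nabla^jA^o_{ij}=\tfrac{n-1}n\nabla_i\vH,\qquad|\nabla_{(k)}A|\le C|\nabla_{(k)}A^o|\quad(k\ge1),
\end{equation}
and Chen's inequality \cite{Chen} for closed immersions states that
\begin{equation}\label{Echen}
\int_M|\vH|^n\,d\mu\ge n^n\omega_n.
\end{equation}

Suppose $|A|\le K$ on $M$. Then each $p\in M$ has a \emph{graph chart} (cf.\ \cite{Langer}). This is an embedding $\phi$ of the ball $B_{c/K}\subset\R^n$ into $M$, with $\phi(0)=p$, such that after a rigid motion
\[
f(\phi(x))=(x,u(x)),\qquad u(0)=0,\quad Du(0)=0,\quad|Du|\le1,\quad|D^2u|\le CK.
\]
It is obtained by lifting radial segments of $T_pM$, along which the tangent plane turns at rate at most $CK$; so $c$ and $C$ do not involve $N$. Since $U(p,r)\subset\phi(B_r)$ for $r<c/K$, we get
\begin{equation}\label{EbetaK}
\beta(r)\le CKr\qquad\text{for all }r>0.
\end{equation}

We follow a solution through the scale-invariant quantity
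\[
\SN(q,t)=\sum_{j=0}^3t^{\frac{j+1}4}|\nabla_{(j)}A|(q,t),
\]
which is continuous and vanishes at $t=0$. Where $\SN\le1$ we have
\begin{equation}\label{Espeed}
|\BF|\le C\SN t^{-3/4},\qquad|d\BF|\le C\SN t^{-1},\qquad|\partial_tg|\le C\SN^2t^{-1}.
\end{equation}
Only the first bound is integrable at $t=0$. We thus control how far points move, but we have no comparison between $g(0)$ and $g(t)$.

\begin{lem}\label{Lgraph}
Let $L\ge1$ and $0<\tau<1$. Suppose $\SN\le\delta$ on $M\times[0,1]$, with $\delta$ small in terms of $n,L,\tau$. Let $\phi$ be a graph chart of $f(\cdot,1)$, and write $f(\phi(x),t)=(X(x,t),Y(x,t))\in\R^n\times\R^{N-n}$. Then
\begin{equation}\label{EXY}
|X-x|+|Y|\le C(L)\delta\qquad\text{on }B_{L+2}\times[0,1].
\end{equation}
The relation $u(X,t)=Y$ defines a smooth function $u$ on $B_L\times[\tau,1]$, whose space-time derivatives of order $k\ge0$ are bounded by $C(k,L,\tau)\delta$. It satisfies
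\begin{equation}\label{Elin}
\partial_tu+\sum_{2\le|I|\le4}a_I\,\partial^Iu=0.
\end{equation}
Here the scalars $a_I$ are smooth functions, independent of $N$, of the products $\IP{\partial^Ju}{\partial^{J'}u}$ with $1\le|J|,|J'|\le3$. When these products vanish, the operator in \eqref{Elin} is $\partial_t+\Delta^2$.
\end{lem}

\begin{proof}
At $t=1$ we have $X=x$ and $|Y|+|DY|\le C(L)\delta$. Integrating the first bound in \eqref{Espeed} gives \eqref{EXY}. The second bound and Gr\"onwall's inequality give $|DX-\mathrm{Id}|+|DY|\le C(L,\tau)\delta$ for $t\ge\tau/2$. Hence $X(\cdot,t)$ is injective on $B_{L+2}$ and its image contains $B_{L+1}$, so $u$ is defined on $B_{L+1}\times[\tau/2,1]$.

Writing $\BF=(\BF',\BF'')$, we have $\partial_tu=-(\BF''-Du\,\BF')$. The map $(a,b)\mapsto b-Du\,a$ annihilates tangent vectors. Modulo tangent vectors, $\BF$ is a combination of the vectors $(0,\partial^Iu)$, $2\le|I|\le4$, with coefficients as described and with leading part $g^{ij}g^{kl}\partial_{ijkl}$. This gives \eqref{Elin}.

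The bound on $\SN$ gives $|\partial_tu|+\sum_{j\le5}|D^ju|\le C(L,\tau)\delta$. By interpolation, the $a_I$ are uniformly H\"older continuous in space and time. Apply the interior Schauder estimates to the scalar function $\IP ue$, and take the supremum over unit vectors $e$. This improves the regularity of $u$, and hence of the $a_I$, with constants independent of $N$. Iterating gives the remaining bounds.
\end{proof}

Put $\Lambda(t)=\max_{M\times[0,t]}\SN$. By Lemma \ref{Lgraph} and scaling, there is $\delta_0(n)>0$ such that
\begin{equation}\label{Ehigher}
\Lambda(t)\le\delta_0\quad\Longrightarrow\quad t^{\frac{k+1}4}\vn{\nabla_{(k)}A}_\infty\le C_k\Lambda(t)\quad\text{for all }k\ge0.
\end{equation}

\section{Estimates for almost flat solutions}

The next lemma is an improvement of flatness by linearisation, in the tradition of De Giorgi. In part (b) we average over geodesics using Liouville's theorem, a device familiar from Colding's work \cite{Colding}. It requires no upper bound for the initial area. We write $d_t$ for the distance function of $g(t)$.

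\begin{lem}\label{Llimit}
Let $f_i:M_i^n\times[0,1]\to\R^{N_i}$ solve \eqref{NCF}. Let $p_i\in M_i$ and $0<\lambda_i\le\delta_i\to0$, and suppose that
\[
\SN_i(q,t)\le\min\{\delta_i,\ \lambda_ie^{d_1(p_i,q)}\}\qquad\text{on }M_i\times[0,1].
\]
Let $\SB_i(L)=\{q:d_1(p_i,q)<L\}$.
\begin{enumerate}
\item[(a)] If for every $L$ the set $f_i(\SB_i(L),0)$ lies within $o(\lambda_i)$ of an affine $n$-plane, then $\SN_i(p_i,1)=o(\lambda_i)$.
\item[(b)] Let $\zeta_i\in\R^{N_i}$ with $|\zeta_i|=O(\lambda_i)$, and let $0\le\sigma_i\to0$. At $t=0$ set $h_i=(|A-g\zeta_i|-\sigma_i\lambda_i)_+$. Suppose that
\[
\int_{\SB_i(L)}h_i\,d\mu\Big|_{t=0}=o(\lambda_i)\qquad\text{for every }L.
\]
Then $|A^o|(p_i,1)=o(\lambda_i)$. If $\zeta_i=0$, then $\SN_i(p_i,1)=o(\lambda_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may pass to subsequences freely. Take $\phi_i,X_i,Y_i,u_i$ from Lemma \ref{Lgraph}, centred at $p_i$. Choose arbitrary unit vectors $e_i\in\R^{N_i-n}$, and put $w_i=\IP{u_i}{e_i}/\lambda_i$. Since $d_1(p_i,\phi_i(x))\le2|x|$, on each compact subset of $\R^n\times(0,1]$ we have for large $i$
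\[
|D^2w_i(x,1)|\le Ce^{2|x|},\qquad|\partial_tw_i|\le Ce^{2|x|}t^{-3/4},
\]
with $C$ independent of the subset. Also $w_i$ and $Dw_i$ vanish at $(0,1)$, so $|w_i|\le Ce^{3|x|}$.

Each $w_i$ solves \eqref{Elin}, and the coefficients converge smoothly to those of $\partial_t+\Delta^2$. By the Schauder estimates, a subsequence converges locally smoothly on $\R^n\times(0,1]$ to a solution $w$ of $\partial_tw+\Delta^2w=0$ with the same bounds. In particular $w$ extends continuously to $t=0$, with initial value $w_0$.

By \eqref{Espeed}, $|Y_i(x,\tau)-Y_i(x,0)|\le C\lambda_ie^{2|x|}\tau^{1/4}$. Taking $\tau=1$ gives the second assertion below. Letting first $i\to\infty$ and then $\tau\to0$ gives the third. Together with \eqref{EXY} we obtain, locally uniformly in $x$,
\begin{equation}\label{Einit}
X_i(x,0)\to x,\qquad|Y_i(x,0)|=O(\lambda_i),\qquad\lambda_i^{-1}\IP{Y_i(x,0)}{e_i}\to w_0(x).
\end{equation}

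The biharmonic heat kernel decays like $\exp(-c|x|^{4/3}t^{-1/3})$, and solutions of exponential growth are determined by their initial values \cite[Chapter 9]{Friedman}. So if $w_0$ is a polynomial of degree at most two, then $w\equiv w_0$. We shall show that
\begin{equation}\label{Eclaim}
w_0-\tfrac a2|x|^2\quad\text{is affine},
\end{equation}
where $a=0$ in case (a), and $a=\lim\lambda_i^{-1}\IP{\zeta_i}{(0,e_i)}$ in case (b). This suffices. Indeed, the $e_i$ were arbitrary, so \eqref{Eclaim} shows that the tracefree part of $A(p_i,1)=D^2u_i(0,1)$ is $o(\lambda_i)$. When $a=0$ it shows that $D^ju_i(0,1)=o(\lambda_i)$ for all $j\ge2$.

(a) Fix $L$. By \eqref{Einit}, the plane approximating $f_i(\phi_i(B_L),0)$ is the graph of an affine map $\ell_i$ whose slope tends to zero. Hence $Y_i-\ell_i(X_i)=o(\lambda_i)$ on $B_L\times\{0\}$. By \eqref{Einit} again, the affine functions $\IP{\ell_i}{e_i}/\lambda_i$ converge to $w_0$ on $B_L$.

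(b) Fix $L>1$ and work at $t=0$. The image $X_i(B_1,0)$ contains $B_{1/2}$ for large $i$, by degree theory. Projection to $\R^n$ does not increase area, so $\Omega_i=\phi_i(B_1)$ has area at least $c$. By \eqref{Einit}, a unit-speed geodesic $\gamma_V:[0,L]\to M_i$ starting in $\Omega_i$ with velocity $V$ stays in $\phi_i(B_{L+2})$. The geodesic flow preserves Liouville measure, and therefore
\[
\int_{\Omega_i}\int_{|V|=1}\int_0^Lh_i(\gamma_V(s))\,ds\,dV\,d\mu\le CL\int_{\phi_i(B_{L+2})}h_i\,d\mu=o(\lambda_i).
\]
Thus there is $q_i\in\Omega_i$ such that the innermost integral is uniformly $o(\lambda_i)$ for all unit $V\in T_{q_i}M_i$ outside a set of measure $o(1)$. Call these directions good. Since $(f_i\circ\gamma_V)''=A(\gamma_V',\gamma_V')$, good directions satisfy
\begin{equation}\label{Egeo}
f_i(\gamma_V(s))=f_i(q_i)+sV+\tfrac12s^2\zeta_i+o(\lambda_i),\qquad0\le s\le L.
\end{equation}
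By \eqref{Einit}, the $\R^{N_i-n}$-component of a good direction is $O(\lambda_i)$. The good directions become dense, so they contain an almost orthonormal basis. Hence the tangent plane at $q_i$ is the graph of a linear map $b_i$ of norm $O(\lambda_i)$.

Pass to a subsequence with $\phi_i^{-1}(q_i)\to x_*\in\overline{B_1}$ and $\IP{b_i(\cdot)}{e_i}/\lambda_i\to b$. Then \eqref{Einit} and \eqref{Egeo} give
\[
w_0(x_*+sv)=w_0(x_*)+s\,b(v)+\tfrac a2s^2\qquad\text{for }|v|=1,\ 0\le s\le L.
\]
Since $L$ is arbitrary, \eqref{Eclaim} follows.
\end{proof}

\begin{prop}\label{Pkey}
There are $\delta_1\in(0,\delta_0]$ and $L\ge1$, depending only on $n$, with the following property. Let $p\in M$, $0<t<T$, $r=t^{1/4}$ and $\lambda=\SN(p,t)$. Suppose that
\[
\SN(q,\tau)\le\min\{\delta_1,\ \lambda e^{d_t(p,q)/r}\}\qquad\text{for }q\in M,\ 0\le\tau\le t.
\]
Then $\SB=\{q:d_t(p,q)<Lr\}$ lies in the set $U(p,2Lr)$ of $f_0$, and
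\begin{align}
\lambda&\le2L^2\beta(2Lr),\label{Ekey1}\\
\Big(\frac\lambda{2L}\Big)^n&\le\int_\SB\Big(|A|-\frac\lambda{2Lr}\Big)_+^n\,d\mu\Big|_{t=0}.\label{Ekey2}
\end{align}
\end{prop}

\begin{proof}
Scale so that $t=1$, and assume $\lambda>0$. Points move by at most $C\delta_1$ and $\SB$ is connected, so the inclusion holds for small $\delta_1$. Put $\kappa=\lambda/L$. We claim that, for suitable $\delta_1$ and $L$, we have both \eqref{Ekey1} and
\begin{equation}\label{Ekey3}
\int_\SB(|A|-\kappa)_+\,d\mu\Big|_{t=0}\ge\kappa.
\end{equation}
Otherwise there are counterexamples with $\delta_1=1/i$ and $L=i$. Failure of \eqref{Ekey1} puts $f_i(\SB,0)$ within $\lambda_i/i$ of a plane. Failure of \eqref{Ekey3} gives the hypothesis of Lemma \ref{Llimit}(b) with $\zeta_i=0$ and $\sigma_i=1/i$. Either way, Lemma \ref{Llimit} yields $\lambda_i=o(\lambda_i)$ along a subsequence, which is absurd.

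Finally, \eqref{Ekey3} implies \eqref{Ekey2}, because $(|A|-\kappa/2)_+^n\ge(\kappa/2)^{n-1}(|A|-\kappa)_+$.
\end{proof}

The proposition remains true if $\delta_1$ is decreased. By \eqref{Espeed} and Bishop's volume comparison, we may therefore assume that, while $\Lambda(t)\le\delta_1$,
\begin{equation}\label{Emono}
t^{-1/2}g(t)\ \text{is nonincreasing},\qquad\int_Me^{-d_t(\cdot,q)/(2t^{1/4})}\,d\mu_t\le Ct^{n/4}\quad\text{for all }q.
\end{equation}
For the second assertion, note that $\mathrm{Ric}\ge-C\delta_1^2t^{-1/2}g$.

\begin{proof}[Proof of Theorem \ref{Tlife}]
Set $c_1=1/(2L)$ and $\varepsilon_1=\delta_1/(4L^2)$.

\emph{Lifespan.} If $\Lambda(t)\le\delta_1$, then Proposition \ref{Pkey} applies at a point of $M\times(0,t]$ where $\SN=\Lambda(t)$. It gives
\[
\Lambda(t)\le2L^2\beta(t^{1/4}/c_1).
\]
For $t\le(c_1\rho)^4$ the right-hand side is at most $\delta_1/2$. Since $\Lambda$ is continuous and $\Lambda(0)=0$, the estimate holds for all $t<T$ with $t\le(c_1\rho)^4$. Now \eqref{Ehigher} gives \eqref{Esmooth}, and the extension criterion gives $T>(c_1\rho)^4$.

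\emph{The integral estimate.} For $0<t\le(c_1\rho)^4$ define $m\ge0$ by
\[
m(p,t)^n=\int_Me^{-d_t(p,q)/t^{1/4}}|A|^n(q,0)\,d\mu_0(q).
\]
By \eqref{Emono} and the triangle inequality,
\[
m(q,\tau)\le m(q,t)\le e^{d_t(p,q)/t^{1/4}}m(p,t)\qquad\text{for }\tau\le t.
\]
Given $\eta>0$, let $(p,t)$ maximise $\SN/(m+\eta)$ on $M\times(0,(c_1\rho)^4]$. The last inequality shows that Proposition \ref{Pkey} applies at $(p,t)$, and \eqref{Ekey2} gives $\SN(p,t)\le2Le^{L/n}m(p,t)$. Letting $\eta\to0$, we conclude that $\SN\le Cm$ everywhere. In particular $|A|^n\le Cr^{-n}m^n$, where $r=t^{1/4}\le\rho/2$.

Since $|f(p,t)-f(q,0)|\le d_t(p,q)+Cr$, we have
\[
e^{-|f(p,t)-x|/\rho}\le Ce^{d_t(p,q)/(2r)}e^{-|f(q,0)-x|/\rho}.
\]
Multiply the last two bounds and integrate in $p$. Fubini's theorem and \eqref{Emono} give \eqref{Eprop}.

\emph{The converse.} Part (a) and \eqref{EbetaK} show that if $|A|\le K$ at time $t_0$, then
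\begin{equation}\label{Erestart}
T>t_0+cK^{-4},\qquad|\nabla_{(k)}A|\le C_kK(t-t_0)^{-k/4}\quad\text{for }0<t-t_0\le cK^{-4}.
\end{equation}
Let $\kappa$ be the supremum in (b). As $\beta\le1$, we may assume that $\kappa$ is small. Applying \eqref{Erestart} with $t_0=t/2$ gives $|\BF|\le C\kappa t^{-3/4}$ for $t\le\rho^4$. So for $r\le\rho$, points move by at most $C\kappa r\le r/2$ up to time $r^4$. The set $U(p,r)$ of $f_0$ is thus contained in the set $U(p,2r)$ of $f(\cdot,r^4)$. By \eqref{EbetaK}, $f(\cdot,r^4)$ maps the latter to within $C\kappa r$ of a plane. The same then holds for $f_0$ on $U(p,r)$.
\end{proof}

\section{Integral estimates for the tracefree curvature}

Shiohama and Xu \cite{SX} used the integral geometry of Chern and Lashof to bound the mean number of saddles of height functions by $\int|A^o|^n$. Nomizu and Rodr\'iguez \cite{NR} characterised umbilic submanifolds by the absence of saddles of distance functions. We combine these ideas in a local form. The point is that a local maximum which is not global forces a saddle at a lower level.

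\begin{lem}\label{Lmorse}
Let $f:M\to\R^N$ be a closed connected immersion. For $x\in\R^N$, $s>0$ and $0<\eta\le1$, let
\[
\Sigma=\{|f-x|\le s\}\cap\{|\vH|\ge(1+\eta)n/s\}.
\]
Then
\[
\int_\Sigma|\vH|^n\,d\mu\le C(\eta)\Big(\chi+\int_Me^{-|f-x|^2/(32s^2)}|A^o|^n\,d\mu\Big),
\]
where $\chi=0$ if $s\le R$, and $\chi=1$ otherwise.
\end{lem}

\begin{proof}
Normalise $x=0$ and $s=1$. For $z\in\R^N$ put $\psi_z=\frac12|f|^2-\IP zf$. A point $q$ is critical for $\psi_z$ exactly when $\xi=z-f(q)$ is normal at $q$. The Hessian there is $g-A_\xi$, and the critical value is $-\frac12|f|^2-\IP f\xi$.

The map $(q,\xi)\mapsto f(q)+\xi$ has Jacobian $|\det(g-A_\xi)|$, so $\psi_z$ is Morse for almost every $z$. Give $z$ the standard Gaussian distribution. By the area formula, the mean number of critical points with $(q,\xi)$ in a set $\mathcal E$ is
\begin{equation}\label{Ecount}
(2\pi)^{-N/2}\int_M\int_{N_qM}\mathbf 1_{\mathcal E}\,|\det(g-A_\xi)|\,e^{-|f+\xi|^2/2}\,d\xi\,d\mu.
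\end{equation}
Suppose that $W\subset N_qM$ is a subspace containing $f^\perp$ and all values of $A$ at $q$, and that membership of $\mathcal E$ depends only on the projection of $\xi$ to $W$. Then the other directions integrate out. The inner integral becomes one over $\xi\in W$, with $N$ replaced by $n+\dim W$. We shall always have $\dim W\le n^2+2$.

\emph{Saddles.} Let $S(z)$ be the number of critical points of index between $1$ and $n-1$ with value at most $1$. At such a point
\[
g-A_\xi=\big(1-\tfrac1n\IP\vH\xi\big)g-A^o_\xi
\]
is indefinite. Hence $|1-\frac1n\IP\vH\xi|\le|A^o_\xi|$, and so $|\det(g-A_\xi)|\le(2|\xi||A^o|)^n$ for $\xi\in W$. Put $y=f+\xi$. The condition $\frac12|f|^2-\IP yf\le1$ implies $|f|\le2|y|+2$. Therefore $|\xi|\le3|y|+2$ and $e^{-|y|^2/2}\le Ce^{-|y|^2/4}e^{-|f|^2/32}$. By \eqref{Ecount}, the mean of $S$ is at most
\begin{equation}\label{Esaddle}
C\int_Me^{-|f|^2/32}|A^o|^n\,d\mu.
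\end{equation}

\emph{The Morse inequality.} A regular sublevel set of $\psi_z$ has $H_n(\,\cdot\,;\mathbb Z_2)=0$ unless it is all of $M$, in which case this group has rank one. In its Morse complex, $H_n$ is the kernel of the boundary map from cells of dimension $n$ to cells of dimension $n-1\ge1$. Consequently $\psi_z$ has at most $1+S(z)$ local maxima with value at most $1$, and at most $S(z)$ of these fail to be global maxima.

\emph{Maxima.} The part of $\Sigma$ where $|A^o|>\frac\eta{16n}|\vH|$ already satisfies the required estimate. Let $q$ be any other point of $\Sigma$, and put $\xi_0=(1-\frac\eta4)\vH/|\vH|$. If $R\ge1$, choose $q_*\in M$ such that $V=f(q_*)-f(q)$ satisfies $|V-\xi_0|\ge1$. If $R<1$, put $V=0$. Let $W$ be spanned by $f^\perp$, $V^\perp$ and the values of $A$ at $q$.

Consider $\xi\in W$ with $|\xi-\xi_0|<\eta/8$. Then $|\xi|<1-\eta/8$ and $\IP\vH\xi\ge(1-\frac{3\eta}8)|\vH|$. Also $1\le(1-\frac\eta2)|\vH|/n$, since $q\in\Sigma$. It follows that
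\[
A_\xi-g\ge\frac\eta{16n}|\vH|\,g.
\]
So $q$ is a local maximum of $\psi_z$ for $z=f(q)+\xi$, and its value is at most $1$. If $R\ge1$ it is not a global maximum, because
\[
\psi_z(q_*)-\psi_z(q)=\tfrac12\big(|V-\xi|^2-|\xi|^2\big)>0.
\]
These conclusions are unaffected by adding to $\xi$ a normal vector orthogonal to $W$. Since $|f+\xi|\le2$, these maxima contribute at least $c(\eta)|\vH|^n$ to the integrand over $M$ in \eqref{Ecount}. Their number is at most $\chi+S(z)$, so \eqref{Esaddle} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttf}]
Put $\varepsilon=\SC(\rho)$ and $s=\min\{\rho/6,R\}$. As $\beta\le1$, we may assume that $\varepsilon$ and $r/s$ are small. Since $|A|\le|A^o|+|\vH|/\sqrt n$, Lemma \ref{Lmorse} with $\eta=1$ gives
\begin{equation}\label{Etrunc}
\int_{f^{-1}(B_s(x))}\big(|A|-2\sqrt n/s\big)_+^n\,d\mu\le C\varepsilon\qquad\text{for all }x.
\end{equation}
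Run the flow from this immersion. Suppose that $\Lambda(t)\le\delta_1$ and $2Lt^{1/4}\le s$. Apply Proposition \ref{Pkey} at a point $(p,t')$, $t'\le t$, where $\SN=\Lambda(t)=:\lambda$. Either $\lambda/(2Lt'^{1/4})\le2\sqrt n/s$, or \eqref{Ekey2} and \eqref{Etrunc} give $\lambda^n\le C\varepsilon$. In both cases
\begin{equation}\label{ELam}
\Lambda(t)\le C\big(\varepsilon^{1/n}+t^{1/4}/s\big).
\end{equation}
For small $\varepsilon$ and $t\le cs^4$, the right-hand side is at most $\delta_1/2$. By continuity, \eqref{Ehigher} and the extension criterion, we have $T>cs^4$, and \eqref{ELam} holds on $[0,cs^4]$. The estimate for $\beta$ now follows from Theorem \ref{Tlife}(b).
\end{proof}

\section{Global analysis near round spheres}

We normalise by the area radius, and set
\[
\varrho=\big(\mu(M)/\omega_n\big)^{1/n},\qquad E=\varrho^{2-n}\int_M|A^o|^2\,d\mu.
\]
By \eqref{Eevo} the area is nonincreasing:
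\begin{equation}\label{Earea}
\frac d{dt}\mu(M)=-\int_M|\nabla\vH|^2+|A_{\vH}|^2\,d\mu.
\end{equation}
We call an immersion \emph{$\eta$-round} if
\[
\varrho|A^o|+\big|\varrho|\vH|-n\big|+\varrho^2|\nabla A|<\eta\qquad\text{on }M.
\]
The following computation is a higher-dimensional counterpart of the monotonicity formula for surfaces in \cite{BWW}.

\begin{lem}\label{Lenergy}
Along Chen's flow,
\begin{equation}\label{Egron}
\frac d{dt}\int_M|A^o|^2\,d\mu\le C\vn A_\infty^4\int_M|A^o|^2\,d\mu.
\end{equation}
Moreover, there is $\eta_0(n)>0$ such that at any time when the immersion is $\eta_0$-round,
\begin{equation}\label{Edecay}
|A|\le2\sqrt n/\varrho,\qquad-5n^2\le(\varrho^4)'\le-3n^2,\qquad E'\le-c\varrho^{-4}E.
\end{equation}
\end{lem}

\begin{proof}
In an orthonormal frame, \eqref{Eevo} gives
\[
\partial_t|A^o|^2=-2\IP{A^o}{\nabla_{(2)}\BF}-2\IP{A^o_{ik}}{A_{jk}}\IP{A_{ij}}\BF.
\]
Put $J=\int_M|A^o|^2d\mu$. Integrating by parts with \eqref{Ecod}, we find
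\[
J'=\int_M\Big\langle-\tfrac{2(n-1)}n\Delta^\perp\vH+\tfrac{n-2}n|A^o|^2\vH-\tfrac2nQ(A^o)\vH-2\IP{A^o_{ik}}{A^o_{jk}}A^o_{ij},\ \BF\Big\rangle\,d\mu.
\]
Insert $\BF=\Delta^\perp\vH-\frac1n|\vH|^2\vH-Q(A^o)\vH$, and use
\[
\int_M\IP{\Delta^\perp\vH}{|\vH|^2\vH}\,d\mu\le-\int_M|\vH|^2|\nabla\vH|^2\,d\mu,\qquad\IP{Q(A^o)\vH}\vH\le|A^o|^2|\vH|^2.
\]
The terms bounded by $C|\Delta^\perp\vH||A||A^o|^2$ are absorbed into the negative multiple of $|\Delta^\perp\vH|^2$ by Young's inequality. This leaves
\begin{equation}\label{EJ}
J'\le\int_M-\tfrac{2(n-1)}{n^2}|\vH|^2|\nabla\vH|^2+\tfrac{4-n}{n^2}|\vH|^4|A^o|^2+C|A|^3|A^o|^3\,d\mu,
\end{equation}
which implies \eqref{Egron}.

Now suppose that the immersion is $\eta$-round, and scale so that $\varrho=1$. By \eqref{Earea}, $\varrho'=-n^2+O(\eta)$. So the first two assertions of \eqref{Edecay} hold for small $\eta$.

The curvature tensor of $g$ differs from that of constant curvature $|\vH|^2/n^2$ by $O(|A||A^o|)$, and the normal curvature is $O(|A^o|^2)$. Simons' identity therefore gives
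\[
\IP{A^o}{\Delta^\perp A^o}=\IP{A^o}{\nabla_{(2)}\vH}+\tfrac1n|\vH|^2|A^o|^2+O(|A||A^o|^3).
\]
Put $I=\frac{n-1}n\int_M|\nabla\vH|^2d\mu$. Integrating and using \eqref{Ecod}, we get
\[
I=\int_M|\nabla A^o|^2\,d\mu+(n+O(\eta))J\ge cI+(n-C\eta)J.
\]
Hence $I\ge(n+c')J$ for small $\eta$, with $c'=c'(n)>0$. Now \eqref{EJ} yields
\[
J'\le-(2n-C\eta)I+\big((4-n)n^2+C\eta\big)J\le\big(-(n-2)n^2-2nc'+C\eta\big)J.
\]
The factor $\varrho^{2-n}$ has logarithmic derivative $(n-2)n^2+O(\eta)$. Thus $E'\le(-2nc'+C\eta)E$, as required.
\end{proof}

\begin{lem}\label{Lround}
Suppose that $\varrho^{k+1}|\nabla_{(k)}A|\le K_k$ on $M$ for all $k\ge0$. Then for every $j\ge1$,
\[
\varrho|A^o|+\big|\varrho|\vH|-n\big|+\varrho^{j+1}|\nabla_{(j)}A|\le C'E^{1/4},
\]
where $C'$ depends only on $n$, $j$ and the $K_k$.
\end{lem}

\begin{proof}
Let $\varrho=1$. We may assume that $E$ is small. Interpolation in graph charts, applied to each scalar component, gives $|\nabla_{(j)}A^o|\le C'E^{1/4}$ for $j\ge0$. By \eqref{Ecod}, the same holds for $\nabla_{(j)}A$ when $j\ge1$.

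The graph charts have uniform size and $M$ has area $\omega_n$, so its intrinsic diameter is at most $C'$. Thus $|\vH|=h+O(E^{1/4})$ for a constant $h$. Inequality \eqref{Echen} gives $h\ge n-C'E^{1/4}$. The Gauss equation gives $\mathrm{Ric}\ge(n-1)(h^2/n^2-C'E^{1/4})g$, and Bishop's volume comparison then gives $h\le n+C'E^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tround}]
It suffices to take any sequence of Chen flows $f_i$, in spaces $\R^{N_i}$, with $\epsilon_i=\int|A^o|^nd\mu|_{t=0}\to0$, and to show that they shrink to round points for large $i$. Normalise so that the smallest closed ball containing the initial image is $\overline{B_1(0)}$.

\emph{Step 1: the initial data is spherical in the mean.} Work at $t=0$. Lemma \ref{Lmorse} with $s=4$ and $\eta=1$ gives $\int_{\{|\vH|\ge n/2\}}|\vH|^nd\mu\le C$. Since $\int\IP\vH f\,d\mu=-n\mu(M)$ and $|f|\le1$, we obtain
\[
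n\mu(M)\le\int_M|\vH|\,d\mu\le\tfrac n2\mu(M)+C.
\]
Hence $\mu(M)\le C$. Next we apply Lemma \ref{Lmorse} with $s=R=1$. For every $\eta\in(0,1]$ it gives
\[
\int_M|\vH+nf|^2\,d\mu\le\int_M\big(|\vH|^2-n^2\big)\,d\mu\le C\eta+C(\eta)\epsilon_i.
\]
As $A+gf=A^o+\frac1ng(\vH+nf)$, H\"older's inequality yields
\[
\theta_i:=\int_{M_i}|A+gf_i|\,d\mu\Big|_{t=0}\longrightarrow0.
\]

\emph{Step 2: the tracefree curvature becomes uniformly small.} By Theorems \ref{Tlife} and \ref{Ttf}, there is $\tau_0(n)>0$ such that for large $i$ we have $T_i>\tau_0$ and
\begin{equation}\label{Estep2}
t^{\frac{k+1}4}|\nabla_{(k)}A|\le C_k\big(\epsilon_i^{1/n}+t^{1/4}\big)\qquad\text{for }0<t\le\tau_0.
\end{equation}
Choose $r_i\to0$ so slowly that $\epsilon_i^{1/n}\le r_i$ and $\theta_i=o(r_i^n)$. Let $p_i$ maximise $|A^o|$ at time $r_i^4$.

The rescaled flows $\hat f_i(q,t)=r_i^{-1}f_i(q,r_i^4t)$ satisfy the standing hypothesis of Lemma \ref{Llimit} with $\lambda_i=\delta_i=Cr_i$. Put $\zeta_i=-r_if_i(p_i,0)$. On $\SB_i(L)$ at $t=0$ we have $|f_i-f_i(p_i)|\le2Lr_i$ for $L\ge1$ and large $i$. Therefore
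\[
|\hat A-\hat g\zeta_i|\le r_i|A+gf_i|+CLr_i^2
\]
on this set. With $\sigma_i=r_i^{1/2}$, the integral in Lemma \ref{Llimit}(b) is at most $r_i^{1-n}\theta_i=o(\lambda_i)$ for large $i$. So $|\hat A^o|(p_i,1)=o(r_i)$. In the original scale, $\vn{A^o}_\infty\to0$ at time $r_i^4$.

By \eqref{Estep2}, $|A|\le C$ on $[r_i^4,\tau_0]$. On this interval $c\le\varrho\le C$, by \eqref{Echen} and \eqref{Earea}. Now \eqref{Egron} shows that $E\to0$ uniformly on $[r_i^4,\tau_0]$. By \eqref{Estep2} and Lemma \ref{Lround}, $f_i$ is $\eta_0$-round throughout $[\tau_0/2,\tau_0]$ for large $i$.

\emph{Step 3: roundness persists.} Let $t\in[\tau_0,T_i)$, and suppose that $f_i$ is $\eta_0$-round on $[\tau_0/2,t)$. Fix $\vartheta(n)>0$ so small that $t_0=t-\vartheta\varrho(t)^4\ge\tau_0/2$ and that \eqref{Erestart} applies on $[t_0,t]$ with $K=2\sqrt n/\varrho(t)$. This is possible because $\varrho\le C$, and because $|A|\le K$ at time $t_0$ by \eqref{Edecay}. We obtain
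\begin{equation}\label{Eall}
\varrho^{k+1}|\nabla_{(k)}A|\le K_k\qquad\text{at time }t,
\end{equation}
with $K_k$ depending only on $n$ and $k$. Also $E(t)\le E(\tau_0)$ by \eqref{Edecay}. For $i$ large, independently of $t$, Lemma \ref{Lround} shows that $f_i$ is $\eta_0$-round at time $t$. Roundness is an open condition, so \eqref{Edecay} and \eqref{Eall} hold on all of $[\tau_0,T_i)$.

\emph{Step 4: convergence.} Fix such an $i$ and drop it from the notation. By \eqref{Erestart}, $T-t\ge c\varrho^4$, so $\varrho\to0$ as $t\nearrow T$. Integrating \eqref{Edecay} gives $E=O(\varrho^{4\gamma})$ for some $\gamma>0$. Thus all the errors in Lemma \ref{Lround} are $O(\varrho^\gamma)$.

Put $\nu=-\varrho\vH/n$. Substituting into \eqref{NCF}, \eqref{Eevo} and \eqref{Earea}, we find
\[
(\varrho^4)'=-4n^2+O(\varrho^\gamma),\qquad\partial_tf=\varrho'\nu+O(\varrho^{\gamma-3}),\qquad\partial_t\nu=O(\varrho^{\gamma-4}).
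\]
Likewise $\partial_t(\varrho^{-2}g)$ and all its covariant derivatives, measured in $\varrho^{-2}g$, are $O(\varrho^{\gamma-4})$. Note that $\int_t^T\varrho^{\gamma-4}\,d\tau=O(\varrho(t)^\gamma)$. Hence $\nu$ converges uniformly to a map $\nu_\infty$ with $|\nu_\infty|=1$, and
\[
f=x_0+\varrho\big(\nu_\infty+O(\varrho^\gamma)\big),\qquad\varrho^4=4n^2(T-t)\big(1+O(\varrho^\gamma)\big).
\]
The point $x_0$ does not depend on $q\in M$, since the diameter is $O(\varrho)$.

As in Hamilton's argument \cite[Sections 14 and 17]{Hamilton}, the metrics $\varrho^{-2}g$ converge smoothly to a Riemannian metric. Together with \eqref{Eall}, this bounds $(f-x_0)/\varrho$ in every $C^k$. So these maps converge smoothly, and the limit $\nu_\infty$ is an immersion with $A^o=0$ and $\vH=-n\nu_\infty$. It therefore covers a round unit $n$-sphere centred at the origin. Since $n\ge2$, it is a diffeomorphism onto this sphere.
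\end{proof}

\begin{proof}[Proof of Corollary \ref{Calt}]
Take $\varepsilon_4=\min\{\varepsilon_2,\varepsilon_3/e\}$, and suppose that $\SC(\rho)\le\varepsilon_4$ at time $t$. If $R\le\rho$, then $\int|A^o|^nd\mu\le e\,\SC(\rho)\le\varepsilon_3$, and the flow shrinks to a round point by Theorem \ref{Tround}. Otherwise $T-t>c\rho^4$ by Theorem \ref{Ttf}. The last assertion follows with $C=c^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Csphere}]
In Euclidean space, Theorem \ref{Tround} provides the diffeomorphism. A submanifold of a round sphere has the same $A^o$ when it is viewed in the surrounding Euclidean space, because the sphere is umbilic.
\end{proof}

\end{document}
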